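# A short proof of the Akin–Auslander compactification theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akin and Auslander proved that Lyapunov functions compactify a dynamical system on a locally compact, σ-compact space without creating generalized recurrence, and they described the recurrence classes of the compactification. We prove their theorem in full from elementary point-set topology. A single induction constructs the Lyapunov functions. The deletion of one open rectangle from a transitive relation replaces transfinite induction and chain recurrence. We also treat arbitrary closed relations and flows, and extend their "stopping at infinity" theorem to all proper maps and semiflows.

## 1. The theorem

Throughout, $X$ is a locally compact, σ-compact Hausdorff space.

**Relations.** Let $f$ be a closed relation on a Hausdorff space. Write $\mathcal Gf$ for the smallest closed transitive relation containing $f$, and $|\mathcal Gf|=\{x:(x,x)\in\mathcal Gf\}$. Define a closed preorder by
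$$x\preceq y\iff x=y\ \text{ or }\ (x,y)\in\mathcal Gf .$$
The *classes* of $f$ are the equivalence classes of the relation $x\preceq y\preceq x$. They are closed. A class $E$ is *recurrent* if it meets $|\mathcal Gf|$, or equivalently if $E\times E\subset\mathcal Gf$. Every class with more than one point is recurrent. The recurrent classes are the $\mathcal Gf\cap\mathcal Gf^{-1}$ equivalence classes of [AA].

The relation $f$ is *+proper* if $f(K)$ is compact for every compact $K$. Every continuous map is +proper.

**Lyapunov functions.** A *Lyapunov function* is a bounded continuous real function $L$ with $L(x)\le L(y)$ for all $(x,y)\in f$. It is nondecreasing for $\preceq$, because the relation $L(x)\le L(y)$ is closed and transitive. A set $\mathcal L$ of Lyapunov functions is *sufficient* if, whenever $x\not\preceq y$, some $L\in\mathcal L$ has $L(x)>L(y)$.

**Compactifications.** A *compactification* is a compact Hausdorff space $\hat X$ containing $X$ as a dense open subspace. (These are called proper in [AA].) Let $\hat f$ be the closure of $f$ in $\hat X\times\hat X$. Then $\hat f\cap(X\times X)=f$ and $\mathcal Gf\subset\mathcal G\hat f$. The compactification is *dynamic* if
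$$\mathcal G\hat f\cap(X\times X)=\mathcal Gf .$$
It is *almost dynamic* if this equality holds off the diagonal, that is, if the preorder of $\hat f$ restricts to that of $f$.

Let $X^*=X\cup\{\infty\}$ be the one-point compactification, with $\infty$ isolated if $X$ is compact. Given $\mathcal L$, identify $X$ with the graph
$$\{(x,(L(x))_{L\in\mathcal L}):x\in X\}\subset X^*\times\mathbb R^{\mathcal L},$$
and let $X_{\mathcal L}$ be its closure, which is compact. The coordinates give continuous extensions $\hat L$ of the functions $L$. The graph is closed in $X\times\mathbb R^{\mathcal L}$, so every added point has first coordinate $\infty$. Hence
$$\text{the functions }\hat L\text{ separate the points of }X_{\mathcal L}\setminus X.\tag{1}$$
By Stone–Weierstrass, $X_{\mathcal L}$ corresponds to the closed unital algebra generated by $\mathcal L$ and the functions of compact support. It is therefore the $\mathcal L$ compactification of [AA].

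**Theorem 1 (Akin–Auslander).** *Let $f$ be a +proper closed relation on $X$.*

**(a)** *The set of all Lyapunov functions is sufficient. If $X$ is metrizable, there is a countable sufficient set $\mathcal L$, and then $X_{\mathcal L}$ is metrizable.*

**(b)** *Every almost dynamic compactification $\hat X$ is dynamic, and distinct classes of $f$ have disjoint closures in it. If $\hat E$ is a recurrent class of $\hat f$ and $E=\hat E\cap X$, then exactly one of the following holds:*

- *(i) $E=\emptyset$, so $\hat E$ is a compact subset of $\hat X\setminus X$;*
- *(ii) $E$ is a noncompact recurrent class of $f$, whose closure lies in $\hat E$ and meets $\hat X\setminus X$;*
- *(iii) $\hat E=E$ is a compact recurrent class of $f$.*

**(c)** *For every sufficient $\mathcal L$, the compactification $X_{\mathcal L}$ is dynamic. In case (i), $\hat E$ is then a single point. In case (ii), $\hat E=\overline E$ is the one-point compactification of $E$.*

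This comprises Theorems 0.1 and 0.2 and Corollary 1.16 of [AA].

### Previous work

All theorem numbers and comparisons refer to the arXiv text [AA]; see also the related article [AA2]. Part (a) goes back to Nachbin [N] and Auslander [Au], and Levin [Le] proved a version in utility theory. Minguzzi [M1] gives two proofs of the underlying separation theorem, valid for all $k_\omega$-spaces. Both treat compact spaces first and then pass through an exhaustion. In [M2] he studies $X_{\mathcal L}$ as a preordered space, with the preorder defined by the functions $\hat L$. Akin and Wiseman [AW] obtain dynamic compactifications within a more general theory of barrier functions and uniform completions.

### What is new

The contribution to Theorem 1 is the proof, and specifically the proofs of Lemmas 3 and 4.

| Step | Proof in [AA] | Proof here |
|---|---|---|
| There are enough Lyapunov functions | Nachbin's extension theorem, proved by two nested inductions and then iterated along an exhaustion (2.1–2.4) | One induction, directly on $X$ (Lemma 3) |
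| A compact class gains no point at infinity | Transfinite induction (1.5), the chain relation and its upper semicontinuity [Ak, Theorem 7.23], and induction along chains (1.15) | Deleting an open rectangle (Lemma 4) |
| No point of $X$ becomes recurrent | The previous step and a separate decomposition of $\mathcal G\hat f$ (1.9, 1.11) | Lemma 4 again |

Sections 2 and 3 contain the whole proof. They quote no result from dynamics or from the theory of ordered spaces.

Sections 4 and 5 are supplements. They recover the versions for arbitrary closed relations and for flows. They also prove the stopping-at-infinity theorem without time changes or suspensions. That theorem is proved in [AA] for invertible systems, and to my knowledge the noninvertible case is new. The results of [AA] on chain compactifications and parallelizable flows are not treated here.

Several ideas are borrowed. Rational level sets are Urysohn's device, and their use for preorders is Nachbin's, as are open convex neighbourhoods. Sorkin and Woolgar [SW] use a related minimality argument to localize their causal relation to open convex sets. The routine deductions in (a) and (c), and the semiflow identities in Section 5, follow [AA].

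## 2. Three lemmas

Let $\preceq$ be a closed preorder on a Hausdorff space $Y$. Write ${\uparrow}S=\{y:s\preceq y\text{ for some }s\in S\}$, and define ${\downarrow}S$ dually. Call $S$ an *up-set* if $S={\uparrow}S$, a *down-set* if $S={\downarrow}S$, and *convex* if $S={\uparrow}S\cap{\downarrow}S$. Classes are convex, and so is the intersection of an up-set with a down-set.

If $K$ is compact, the projection $K\times Y\to Y$ is a closed map. So the image of $K$ under any closed relation is closed. In particular, ${\uparrow}K$ and ${\downarrow}K$ are closed.

**Lemma 2 (covering).** *Let $A$ be a closed up-set, $B$ a closed down-set, and $K$ a compact set disjoint from $A\cap B$. Then $K\subset P\cup Q$, where $P$ is a closed up-set disjoint from $B$ and $Q$ is a closed down-set disjoint from $A$.*

*Proof.* Since $K$ is normal, its open cover $\{K\setminus B,\ K\setminus A\}$ shrinks to a cover by compact sets $K'\subset K\setminus B$ and $K''\subset K\setminus A$. Take $P={\uparrow}K'$ and $Q={\downarrow}K''$. ∎

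**Lemma 3 (separation).** *Let $\preceq$ be a closed preorder on $X$. Let $A$ be a closed up-set and $B$ a closed down-set disjoint from $A$. There is a continuous nondecreasing $L:X\to[0,1]$ with $L=1$ on $A$ and $L=0$ on $B$.*

*Proof.* Fix countably many compact sets whose interiors cover $X$. Enumerate as $(r_n,K_n)_{n\ge2}$ all pairs consisting of a rational in $(0,1)$ and one of these sets. Put
$$(r_0,P_0,Q_0)=(0,X,B),\qquad (r_1,P_1,Q_1)=(1,A,X).$$
For $n\ge2$ we choose a closed up-set $P_n$ and a closed down-set $Q_n$ with $K_n\subset P_n\cup Q_n$, maintaining the condition
$$r_i>r_j\ \Longrightarrow\ P_i\cap Q_j=\emptyset.\tag{2}$$
To do so, apply Lemma 2 to $K_n$ and the sets
$$\bigcup\{P_i:i<n,\ r_i>r_n\},\qquad \bigcup\{Q_j:j<n,\ r_j<r_n\}.$$
These are closed, being finite unions, and they are disjoint by (2) for the earlier indices.

Define $L(x)=\sup\{r_n:x\in P_n\}$. It is nondecreasing because each $P_n$ is an up-set. We have $L\ge r_n$ on $P_n$, and $L\le r_n$ on $Q_n$ by (2). In particular, $L=1$ on $A$ and $L=0$ on $B$.

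Given $x$ and a rational $r\in(0,1)$, choose $n$ with $r_n=r$ and $x\in\operatorname{int}K_n$. If $L(x)>r$, then $K_n\setminus Q_n$ is a neighbourhood of $x$ on which $L\ge r$. If $L(x)<r$, then $K_n\setminus P_n$ is a neighbourhood of $x$ on which $L\le r$. Hence $L$ is continuous. ∎

**Lemma 4 (cutting).** *Let $g$ be a closed relation on a compact Hausdorff space $Y$. Let $C$ and $D$ be closed sets, not necessarily disjoint, whose union is convex for the preorder of $g$. If $g$ is disjoint from $C\times D$, then so is $\mathcal Gg$.*

*Proof.* By compactness, there are open sets $U\supset C$ and $V\supset D$ with $g\cap(U\times V)=\emptyset$. Apply Lemma 2 with
$$A={\uparrow}(C\cup D),\qquad B={\downarrow}(C\cup D),\qquad K=Y\setminus(U\cup V).$$
The resulting sets $P,Q$ are disjoint from $A\cap B=C\cup D$. Remove $P\cup Q$ from both $U$ and $V$. They remain open neighbourhoods of $C$ and $D$, and now $U\cup V=(Y\setminus P)\cap(Y\setminus Q)$ is convex.

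The relation
$$R=\mathcal Gg\setminus(U\times V)$$
is closed and contains $g$. It is also transitive. Indeed, let $(x,y),(y,z)\in R$, so that $(x,z)\in\mathcal Gg$, and suppose that $(x,z)\in U\times V$. By convexity, $y\in U$ or $y\in V$. Then $(y,z)$ or $(x,y)$ lies in $U\times V$, a contradiction.

By minimality, $R=\mathcal Gg$. ∎

## 3. Proof of Theorem 1

**(a)** If $x\not\preceq y$, then ${\uparrow}\{x\}$ and ${\downarrow}\{y\}$ are disjoint. Lemma 3 gives a Lyapunov function $L:X\to[0,1]$ with $L(x)=1$ and $L(y)=0$. This proves sufficiency.

If $X$ is metrizable, it is second countable. So countably many of the open sets $\{(x,y):L(x)>L(y)\}$ cover the complement of $\preceq$. For the resulting countable sufficient set $\mathcal L$, the space $X^*\times\mathbb R^{\mathcal L}$ is metrizable, and hence so is $X_{\mathcal L}$.

**(b)** Since $\hat X$ is almost dynamic, the classes of $f$ are the nonempty intersections of $X$ with the classes of $\hat f$. The latter are closed and pairwise disjoint, so the former have disjoint closures.

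Let $\hat E$ be a recurrent class of $\hat f$ and $E=\hat E\cap X$. The three alternatives are clearly exclusive. If $E$ is empty, (i) holds. If $E$ is noncompact, it has more than one point and so is recurrent. Its closure is a compact subset of $\hat E$ larger than $E$, so (ii) holds. It remains to consider $E$ nonempty and compact.

*Step 1: $\hat E=E$.* If $N\subset X$ is a compact neighbourhood of $x\in X$, the definition of $\hat f$ gives
$$\hat f(x)\subset\overline{f(N)}.\tag{3}$$
Since $f(N)$ is compact, $\hat f(x)\subset X$. Thus $\hat f$ is disjoint from $E\times(\hat E\setminus X)$. Both factors are closed in $\hat X$, and their union $\hat E$ is convex. By Lemma 4, $\mathcal G\hat f$ is disjoint from this product too. But $\hat E\times\hat E\subset\mathcal G\hat f$, so $\hat E\setminus X=\emptyset$.

*Step 2: if $\hat E=E$, then $E$ is recurrent for $f$.* Only the case $E=\{x\}$ needs proof. Since $(x,x)\in\mathcal G\hat f$, Lemma 4 with $C=D=\{x\}$ gives $(x,x)\in\hat f$. Hence $(x,x)\in f$.

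So (iii) holds. In every case $E\subset|\mathcal Gf|$, and therefore $X\cap|\mathcal G\hat f|\subset|\mathcal Gf|$. Thus $\mathcal G\hat f$ and $\mathcal Gf$ agree on the diagonal of $X$ as well as off it, and $\hat X$ is dynamic.

**(c)** By continuity, each $\hat L$ is a Lyapunov function for $\hat f$. If $x,y\in X$ and $(x,y)\in\mathcal G\hat f$, it follows that $L(x)\le L(y)$ for all $L\in\mathcal L$. Sufficiency gives $x=y$ or $(x,y)\in\mathcal Gf$. So $X_{\mathcal L}$ is almost dynamic, and (b) applies.

Each $\hat L$ is constant on $\hat E$. By (1), $\hat E\setminus X$ has at most one point. This gives the stated forms of (i) and (ii). ∎

## 4. Arbitrary closed relations

Following [AA], call $\mathcal L$ *splitting* if for every $x\in X\setminus|\mathcal Gf|$ there are a compact neighbourhood $N$ of $x$ and $L\in\mathcal L$ with
$$\sup\nolimits_{\mathcal Gf^{-1}(N)}L<\inf\nolimits_{\mathcal Gf(N)}L .$$
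The same argument gives the general form of the theorem [AA, Theorem 2.12].

**Proposition 5.** *Let $f$ be any closed relation on $X$. Then Theorem 1(a) holds, and $X_{\mathcal L}$ is almost dynamic for every sufficient $\mathcal L$. The statements about classes in Theorem 1(b),(c) hold with one further alternative:*

- *(iv) $E$ is a compact class of $f$, possibly not recurrent, and $\hat E\setminus X$ is nonempty (a single point if $\hat X=X_{\mathcal L}$).*

*If $\mathcal L$ is sufficient and splitting, then $X_{\mathcal L}$ is dynamic. Such an $\mathcal L$ exists, and can be taken countable if $X$ is metrizable.*

*Proof.* In Section 3, +properness was used only in Step 1, to exclude (iv). So only the assertions about splitting remain.

Let $\mathcal L$ be sufficient, and suppose $x\in X$ lies in $|\mathcal G\hat f|\setminus|\mathcal Gf|$. Then (iv) applies to its class in $X_{\mathcal L}$, which must be $\{x,z\}$ with $z\notin X$. Lemma 4, applied twice, gives $(x,z),(z,x)\in\hat f$. By (3) for $f$ and for $f^{-1}$, the point $z$ lies in $\overline{f(N)}\cap\overline{f^{-1}(N)}$ for every compact neighbourhood $N$ of $x$. Hence
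$$\inf\nolimits_{f(N)}L\le\hat L(z)\le\sup\nolimits_{f^{-1}(N)}L\qquad\text{for all }L\in\mathcal L,$$
and $\mathcal L$ is not splitting.

For existence, let $x\notin|\mathcal Gf|$ and choose a compact neighbourhood $N$ with $\mathcal Gf\cap(N\times N)=\emptyset$. By transitivity, the closed up-set $\mathcal Gf(N)$ and the closed down-set $\mathcal Gf^{-1}(N)$ are disjoint. Separate them by Lemma 3, and add the resulting functions to a sufficient set. If $X$ is metrizable, countably many of the sets $\operatorname{int}N$ cover $X\setminus|\mathcal Gf|$, so countably many functions suffice. ∎

## 5. Maps and flows

Let $\phi:T\times X\to X$ be a continuous action of $T=\mathbb Z_+$ or $\mathbb R_+$. Time intervals are taken in $T$. Assume that $\phi$ is *proper*, meaning that its restriction to each $[0,t]\times X$ is a proper map. Equivalently, setting $\phi^t(\infty)=\infty$ extends $\phi$ continuously to $T\times X^*$. Homeomorphisms and flows give proper actions.

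In continuous time, put $\phi^I=\bigcup_{0\le t\le1}\phi^t$ and $\phi^J=\bigcup_{1\le t\le2}\phi^t$, identifying maps with their graphs. These are +proper closed relations. Let $f=\phi^1$ in discrete time and $f=\phi^I$ in continuous time.

Call a sufficient set $\mathcal L$ for $f$ *admissible* if, for each $L\in\mathcal L$, the translates $L\circ\phi^t$ belong to $\mathcal L$ and depend continuously on $t$ in the supremum norm. For such a set, define on $T\times X_{\mathcal L}$
$$\hat\phi^t\big(p,(a_L)_{L\in\mathcal L}\big)=\big(\phi^tp,(a_{L\circ\phi^t})_{L\in\mathcal L}\big).\tag{4}$$
Each coordinate is jointly continuous, and $\hat\phi$ agrees with $\phi$ on $X$. By density, $\hat\phi$ is an action on $X_{\mathcal L}$. It maps $X_{\mathcal L}\setminus X$ into itself. If $\phi$ is invertible and $\mathcal L$ also contains the negative translates, (4) defines a group action.

The closures of $\phi^1,\phi^I,\phi^J$ are $\hat\phi^1,\hat\phi^I,\hat\phi^J$. In discrete time, Theorem 1 therefore applies directly to the map $\hat\phi^1$. In continuous time, recurrence is defined through $\phi^J$, and a short translation is needed. The next two theorems together contain Theorems 0.3 and 3.13 of [AA].

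**Theorem 6.** *Let $\phi$ be a proper semiflow and $\mathcal L$ an admissible set. Then $X_{\mathcal L}$ is dynamic for both $\phi^I$ and $\phi^J$. The recurrent classes of $\hat\phi^J$ are related to those of $\phi^J$ as in Theorem 1(b),(c), and their points outside $X$ are fixed by $\hat\phi$. The $\hat\phi^I$-class of each $x\in X$ is the closure of its $\phi^I$-class.*

*Proof.* The assertions about $\phi^I$ follow from Theorem 1, since every class of a reflexive relation is recurrent.

To pass to $\phi^J$, consider any semiflow on a Hausdorff space. Write $\preceq$ for $\mathcal G\phi^I$ and $R$ for $\mathcal G\phi^J$. Then $\phi^s\subset R$ for all $s\ge1$. For $t\ge0$, each of the relations
$$\phi^J\cup(R\circ\phi^J),\qquad\{(x,y)\in R:(x,\phi^ty)\in R\}$$
is closed and transitive and lies between $\phi^J$ and $R$. So both equal $R$, which gives $R\circ\phi^t\subset R$ and $\phi^t\circ R\subset R$. Hence $\phi^I\cup R$ is closed and transitive, and so equals $\preceq$. In particular, composing $R$ with $\preceq$ on either side gives $R$. Moreover,
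$$(x,y)\in R\iff\phi^1x\preceq y.\tag{5}$$
The implication $\Leftarrow$ holds because $(x,\phi^1x)\in R$. For $\Rightarrow$, the right side defines a closed transitive relation containing $\phi^J$.

Applying (5) to both $\phi$ and $\hat\phi$ shows that $X_{\mathcal L}$ is dynamic for $\phi^J$.

If $(x,x)\in R$, the composition property shows that the $\phi^J$-class of $x$ equals its $\phi^I$-class. The same holds for $\hat\phi$, so the description of the classes carries over. Finally, (5) gives $x\preceq\phi^tx\preceq\phi^1x\preceq x$ for such an $x$ and $0\le t\le1$. Thus, if $z\in|\mathcal G\hat\phi^J|\setminus X$, then $\hat\phi^tz$ lies outside $X$ and in the class of $z$. By (1), $\hat\phi^tz=z$. ∎

It remains to construct admissible sets. We use the classical Pasch–Hausdorff Lipschitz regularization along orbits, with a weight that vanishes at infinity. This also makes every point at infinity fixed, as proved for invertible systems in [AA, Theorems 5.8 and 5.9].

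**Theorem 7 (stopping at infinity).** *Every proper action $\phi$ has an admissible set $\mathcal L$ such that $\hat\phi$ fixes every point of $X_{\mathcal L}\setminus X$. One can also arrange that $X_{\mathcal L}$ is metrizable if $X$ is, and that $\mathcal L$ contains the negative translates if $\phi$ is invertible.*

*Proof.* In discrete time, read $\int_0^t$ as $\sum_{0\le s<t}$. Write $X$ as an increasing union of compact sets $K_n$, $n\ge1$. Choose continuous $u_n:X\to[0,1]$ with compact support and equal to $1$ on $\phi([0,2^n]\times K_n)$. Put
$$w=\sum_{n\ge1}2^{-n}u_n,\qquad c(t,x)=\int_0^tw(\phi^sx)\,ds .$$
Then $0<w\le1$ and $w$ vanishes at infinity. By properness, so does $c(t,\cdot)$ for each $t$. On the other hand, $c(t,x)\to\infty$ as $t\to\infty$, because each $n$ with $x\in K_n$ and $2^n\le t$ contributes at least $1$.

For a Lyapunov function $L:X\to[0,1]$ and an integer $k\ge1$, define
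$$L_k(x)=\sup_{t\in T}\,\big[L(\phi^tx)-k\,c(t,x)\big].$$
Clearly $L\le L_k\le1$. We check three properties.

*Continuity.* Given $x_0$, choose $\tau$ with $c(\tau,x_0)>1$. Near $x_0$, all terms with $t\ge\tau$ are negative. So $L_k$ is locally the maximum of a jointly continuous function over the compact set $[0,\tau]$, and is continuous.

*Pointwise convergence to $L$.* Given $x$ and $\varepsilon>0$, choose a positive $\delta\in T$ with $L(\phi^tx)\le L(x)+\varepsilon$ for $t<\delta$. Then $L_k(x)\le L(x)+\varepsilon$ as soon as $k\,c(\delta,x)>1$.

*Slow increase.* For $s\in T$,
$$0\le L_k(\phi^sx)-L_k(x)\le k\,c(s,x)\le ks.\tag{6}$$
Indeed, additivity of the integral gives
$$L_k(\phi^sx)=k\,c(s,x)+\sup_{t\ge s}\,\big[L(\phi^tx)-k\,c(t,x)\big].$$
This proves the upper bound. It also shows that $L_k(\phi^sx)$ dominates the terms of $L_k(x)$ with $t\ge s$. The terms with $t<s$ are at most $L(\phi^sx)\le L_k(\phi^sx)$, which proves the lower bound.

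Now let $L$ range over a sufficient set of $[0,1]$-valued functions, countable if $X$ is metrizable, as constructed in Section 3. By the three properties, the functions $L_k$ form a sufficient set $\mathcal L'$. Let $\mathcal L$ consist of their translates, including the negative ones if $\phi$ is invertible. By (6), $\mathcal L$ is admissible.

Also by (6), $L_k\circ\phi^t-L_k$ vanishes at infinity for $t\ge0$. In the invertible case, composing with $\phi^{-t}$ gives the same for negative times. So all translates of a given $L_k$ take the same value at any point of $X_{\mathcal L}\setminus X$. By (4), such a point is fixed.

For the same reason, the projection $X_{\mathcal L}\to X_{\mathcal L'}$ is injective, hence a homeomorphism. Thus $X_{\mathcal L}$ is metrizable if $X$ is. ∎

Properness is necessary in Theorem 7. If an action extends continuously to $\hat X$ and fixes $\hat X\setminus X$, then the preimage in $[0,t]\times\hat X$ of a compact subset of $X$ is compact and lies in $[0,t]\times X$.

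## References

[Ak] E. Akin, *The General Topology of Dynamical Systems*, Amer. Math. Soc., 1993.

[AA] E. Akin and J. Auslander, *Compactifications of dynamical systems*, arXiv:1004.0323 (2010).

[AA2] E. Akin and J. Auslander, *Generalized recurrence, compactifications, and the Lyapunov topology*, Studia Math. 201 (2010), 49–63.

[AW] E. Akin and J. Wiseman, *Chain recurrence for general spaces*, arXiv:1707.09601 (2017).

[Au] J. Auslander, *Generalized recurrence in dynamical systems*, Contributions to Differential Equations 3 (1964), 65–74.

[Le] V. L. Levin, *A continuous utility theorem for closed preorders on a σ-compact metrizable space*, Soviet Math. Dokl. 28 (1983), 715–718.

[M1] E. Minguzzi, *Normally preordered spaces and utilities*, arXiv:1106.4457 (2011).

[M2] E. Minguzzi, *Compactification of closed preordered spaces*, arXiv:1209.1839 (2012).

[N] L. Nachbin, *Topology and Order*, Van Nostrand, 1965.

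[SW] R. D. Sorkin and E. Woolgar, *A causal order for spacetimes with $C^0$ Lorentzian metrics: proof of compactness of the space of causal curves*, arXiv:gr-qc/9508018 (1995).
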